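# Decoding failure in marginally stable LDPC ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study peeling decoding of low-density parity-check codes on the erasure channel when the threshold is set by the stability condition. Amraoui, Montanari, Richardson and Urbanke showed that Poisson cycle codes of length $n$ are decoded with probability of order $n^{-1/6}$ in a window of width $n^{-1/3}$. They conjectured the same scaling for all marginally stable ensembles. We determine the scaling law for every standard or Poisson ensemble of this kind with a single critical point. If density evolution has contact of order $j$ at the origin, then the window has width $n^{-j/(2j+1)}$ and the success probability has order $n^{-(4j-1)/(12j+6)}$. The conjectured exponents are therefore correct exactly when $j=1$, and they fail for the classical capacity-approaching ensembles. For $j=1$, the scaling function is that of cycle codes if and only if there are no variable nodes of degree three.

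## 1 Introduction

Iterative decoding on the erasure channel is a cascade: each recovered bit removes edges from a random graph, which may allow further bits to be recovered. For long low-density parity-check (LDPC) codes, the cascade recovers almost all bits when the erasure probability $\varepsilon$ is below a threshold $\varepsilon^*$ [10]. A finite-length scaling law describes what happens close to this threshold.

Amraoui, Montanari, Richardson and Urbanke [1] distinguish two classes of ensembles. In the *unconditionally stable* class, the decoder is in danger while a linear number of bits is still erased, and the transition is Gaussian with width $n^{-1/2}$. The leading correction to that law was obtained by Dembo and Montanari [4]; see also [14]. In the *marginally stable* class, the danger comes at the very end of decoding. Here [1] treats Poisson cycle codes, in which every variable node has degree two, and finds

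$$\mathbb P(\text{all bits are recovered})\sim c_1n^{-1/6}F\big(c_2n^{1/3}(\varepsilon^*-\varepsilon)\big) \tag{1.1}$$

for an explicit function $F$. For these codes, success means that a critical random graph is a forest, so classical enumeration applies [2, 7]. It is conjectured in [1, Section 1] that the same scaling holds whenever the stability condition determines the threshold. We know of no earlier result of this kind that allows variable nodes of higher degree.

In this paper we show when the conjecture holds, and we find the correct law when it does not. Our approach comes from the work of Sloothaak and Federico [13] on cascading failures. They separate the order in which edges are removed from the question of whether the cascade continues. Through uniform order statistics, survival becomes a first-passage problem whose inverse-square-root law withstands small perturbations of the boundary. We apply this scheme to the decoder, and prove the estimates that it needs here.

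### 1.1 Model description

Let $\lambda(y)=\sum_{i\ge2}\lambda_iy^{i-1}$ be a polynomial with nonnegative coefficients and $\lambda(1)=1$. The Tanner graph has $m$ edges and $n=m\int_0^1\lambda$ variable nodes, of which $m\lambda_i/i$ have degree $i$. We consider both ensembles of [1].

- In the *standard ensemble*, $\rho$ is a second such polynomial. There are $m\rho_i/i$ check nodes of degree $i$, and the half-edges of the two sides are matched uniformly.
- In the *Poisson ensemble*, there are $m/\mu$ check nodes, and each edge chooses one independently and uniformly. Here $\rho(x)=e^{\mu(x-1)}$.

Multiple edges are kept, and there is no expurgation. Nonzero node counts may be rounded by $O(1)$, which is absorbed in all error terms below.

Each variable node is erased independently with probability $\varepsilon$. While some check node has exactly one edge to the erased nodes, the decoder recovers the node at the other end of that edge. We write $A_n$ for the number of nodes that are never recovered. Put

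$$f(x)=1-\rho(1-x),\qquad a=\rho'(1),\qquad b=\rho''(1)/6 .$$

**Condition 1.1 (Marginal stability).** We have $\lambda_2>0$ and $\varepsilon^*:=1/(a\lambda_2)<1$, and

$$g(x):=1-\varepsilon^*\lambda(f(x))/x>0\qquad\text{for all }x\in(0,1].$$

This says that the threshold is $\varepsilon^*$ and that the origin is the only critical point. We assume it throughout. It forces $b>0$. Since $g$ is analytic and $g(0)=0$,

$$g(x)=\kappa x^j+O(x^{j+1})$$

for some $\kappa>0$ and some integer $j\ge1$, the *order of contact*. Moreover,

$$g(x)=\frac{3b}{a}(1-r)x+O(x^2),\qquad r:=\frac{\lambda_3a^2}{3\lambda_2b}.$$

Thus $0\le r<1$ if $j=1$, and $r=1$ if $j\ge2$.

### 1.2 Notation

Limits are taken as $m\to\infty$, unless another variable is indicated. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(m^{-C})$ for every $C$. We write $\tilde O(\cdot)$ for a bound that holds up to a fixed power of $\log m$, and $\asymp$ for equality up to constant factors. Define

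$$\Delta=1-\frac{\varepsilon}{\varepsilon^*},\qquad x_1=(bm)^{-1/3},\qquad N=amx_1^2,\qquad x_0=\Big(\frac{6b}{a^2\kappa^2m}\Big)^{1/(2j+1)},\qquad \delta=\kappa x_0^j .$$

Then $N\asymp n^{1/3}$, $\delta\asymp n^{-j/(2j+1)}$, and

$$\delta^2=\frac{6b}{a^2mx_0},\qquad N^2\delta^2=\frac{6x_1}{x_0}. \tag{1.2}$$

For a standard Brownian motion $B$ and $z\in\mathbb R$, let

$$\beta_z(u)=z+u^{-j}+B(u),\qquad \tau_z=\inf\{u>0:\beta_z(u)\le0\},\qquad G_j(z)=z+\mathbb E[\tau_z^{-j}].$$

We show in Lemma 4.1 that $G_j$ is positive and continuous.

### 1.3 Main result

**Theorem 1.2.** *Assume Condition 1.1.*

*(i) If $j=1$ and $N\Delta\to z\in\mathbb R$, then*

$$\mathbb P(A_n=0)\sim\sqrt{\frac{\pi}{2N}}\,F_r(z).$$

*The function $F_r$, defined in Proposition 2.4, is positive and continuous and depends only on $r$.*

*(ii) If $j\ge2$ and $\Delta/\delta\to z\in\mathbb R$, then*

$$\mathbb P(A_n=0)\sim C_*\sqrt N\,\delta\,G_j(z)\qquad\text{and}\qquad \frac{2A_n}{amx_0^2}\xrightarrow{d}\tau_z^{-2}.$$

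*The constant $C_*\in(0,\infty)$ depends neither on $j$ nor on the ensemble.*

The exponents in (1.1) are thus correct if and only if $j=1$. Our second result concerns the scaling function in that case. Cycle codes have $r=0$, so the function in (1.1) is $F_0$ up to scaling.

**Theorem 1.3.** *For every $c>0$,*

$$\int_{\mathbb R}F_0(z)e^{-cz/2}\,dz=2c^{-3/2}\exp(2c^{3/2}).$$

*If $0<r<1$, there are no constants $c_1,c_2>0$ and $c_3\in\mathbb R$ such that $F_r(z)=c_1F_0(c_2z+c_3)$ for all $z$.*

Together, the theorems show that (1.1) holds with the cycle-code function if and only if $\lambda_3=0$.

Contact of higher order occurs in the best-known constructions. Let $\rho(x)=e^{\mu(x-1)}$, or $\rho(x)=x^{d-1}$ with $d\ge3$. Then $f^{-1}(y)=\sum_{i\ge1}\gamma_iy^i$ with all $\gamma_i>0$. Taking $\lambda(y)$ proportional to $\sum_{i\le D}\gamma_iy^i$ gives the heavy-tail Poisson ensemble behind Tornado codes [10] and the right-regular ensemble [12], respectively.

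**Corollary 1.4.** *For these ensembles, with $D\ge2$ and $\sum_{i\le D}\gamma_i<1$, Theorem 1.2(ii) applies with $j=D$. The window has width $n^{-D/(2D+1)}$. Inside it, the success probability has order $n^{-(4D-1)/(12D+6)}$, and $A_n$ has order $n^{(2D-1)/(2D+1)}$ in probability.*

*Proof.* Here $\varepsilon^*=\sum_{i\le D}\gamma_i$ and $xg(x)=\sum_{i>D}\gamma_if(x)^i$. ∎

For example, $\lambda(y)=\frac57y+\frac27y^2$ and $\rho(x)=x^5$ give $\varepsilon^*=7/25$. At this threshold the success probability has order $n^{-7/30}$.

The exponents can be understood as follows. Late in the process, the remaining graph has about $mx^2$ nodes of degree two and about $mx^3$ nodes of degree three, where $x$ is small. The number of check nodes of degree one, called the *ripple*, has mean about $mx^2(\Delta+\kappa x^j)$ and fluctuations of order $\sqrt{mx^3}$. These balance at $x_0$. Between $x_0$ and $x_1$, the rescaled ripple is a Brownian motion in the time $1/x$, so survival costs a factor $(x_1/x_0)^{1/2}$. Below $x_1$ only paths and cycles remain, and having no cycle costs a factor $N^{-1/2}$.

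Related phenomena are known in other models. The exponent $3/5$ and the curve $u^{-2}$ of our case $j=2$ appear in the work of Budzinski, Contat and Curien [3] on the critical Karp–Sipser core. Goldschmidt [6] found exponents that depend on an order of contact at the start of hypergraph collapse.

### 1.4 Outline

Section 2 gives an exact representation of the decoder and divides the proof into three propositions. Section 3 follows the ripple while many nodes of degree three remain. Section 4 treats the final stage and proves Theorem 1.2. Section 5 proves Theorem 1.3.

## 2 Proof strategy for Theorem 1.2

### 2.1 Relation of decoding and sequential removal

We first fix the order of removal on both sides of the graph. The use of independent lifetimes for half-edges follows Janson and Luczak [8].

In the standard ensemble, give every check half-edge an independent uniform *label* in $(0,1)$. In the Poisson ensemble, the labels of each check node form an independent Poisson process of rate $\mu$. Let $n_c(x)$ be the number of labels of check node $c$ strictly below $x$, and put

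$$J(x)=\sum_c(n_c(x)-1)_+,\qquad W(x)=\sum_c(n_c(x)-2)_+ .$$

We number the labels of a check node in increasing order. Let $\chi$ be the smallest of all second labels, so that $J(x)=0$ exactly when $x\le\chi$.

Give every erased variable node of degree $i$ an independent *mark*, distributed as the maximum of $i$ uniform variables. Let $D_1,D_2,\dots$ be their degrees in increasing order of marks. Let $S(y)$ and $V(y)$ be the sums of $D_i-1$ and of $D_i-2$ over the marks strictly below $y$. For $0\le s\le S(1)$, define

$$K(s)=\min\Big\{k\ge0:\sum_{i\le k}(D_i-1)\ge s\Big\},\qquad U(s)=s-K(s),$$

and set $U(s)=0$ for $s<0$. The increments of $U$ are $0$ or $1$, and $U(S(y))=V(y)$. We call the erasures, labels and marks the *environment*.

Let $R_0$ be the total degree of the erased nodes. Let $x_{\rm top}$ be the $(R_0+1)$-st smallest label, or $1$ if there is none. We let $x$ decrease from $x_{\rm top}$, and **all rates are per unit of $\log(1/x)$**. Given the environment, start from $Z(x_{\rm top})=S(1)-J(x_{\rm top})$ and put

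$$L(x)=2Z(x)+W(x)-U\big(J(x)+Z(x)\big). \tag{2.1}$$

While $L\ge1$, the integer $Z$ decreases by one at rate $L-1$. The process *dies* when $L\le0$.

**Lemma 2.1.** *Suppose that some bit is erased. The decoder can be coupled with this process so that $A_n=K(J+Z)$ at death. It succeeds if and only if the process reaches $J=0$ alive. Given the environment, the probability of this event from a state $(x,Z)$ is nondecreasing in $Z$.*

*Proof.* In both ensembles, the $R_0$ smallest labels may serve as the check half-edges adjacent to erased nodes. Given their owners and $x_{\rm top}$, these labels are independent and uniform on $(0,x_{\rm top})$. They therefore act as independent clocks of rate one.

Call a remaining check half-edge *light* if it is the only one at its node, and *heavy* otherwise. We expose the matching during decoding. A decoding step removes a light half-edge and reveals its partner. This selects a remaining erased node with probability proportional to its degree, so the nodes may be taken in decreasing order of marks.

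The other half-edges of the selected node are then matched, one at a time, to uniformly chosen remaining check half-edges. Call these choices *hits*. We generate them by using the labels as clocks for heavy half-edges, and fresh clocks of rate one for light half-edges.

At level $x$ there are $2J-W$ heavy half-edges, and $J$ hits on heavy half-edges are still to come. Suppose that $s\ge1$ hits remain in total, and put $Z=s-J$. Then $Z$ decreases precisely at hits on light half-edges. After the current step has begun, $s+K(s)-1$ check half-edges remain. The number of light ones is therefore

$$s+K(s)-1-(2J-W)=L-1 .$$

This expression becomes $-1$ exactly when a new step cannot begin, and then $K(s)$ nodes are left. If $J=0$, all half-edges are light and decoding succeeds. Conversely, a successful run has $J=0$ and $L=2$ when $s=1$.

Finally, (2.1) is increasing in $Z$. Two copies of $Z$ in the same environment stay ordered if they move together once they meet. This proves monotonicity. ∎

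### 2.2 Typical behavior of the ripple

Fix a constant $\eta>0$, sufficiently small in terms of $j$, and put

$$T_*=m^\eta,\qquad x_*=x_1T_*,\qquad x^*=x_0T_*,\qquad x_+=(1+m^{-2\eta})x_* .$$

Let $\mathcal F$ be generated by the labels below $x_+$ and the marks below $ax_+$, together with their owners. From now on we assume $\Delta=O(\delta)$, as in both parts of Theorem 1.2.

**Proposition 2.2.** *(a) If $j=1$, then w.o.p. the process is alive at $x_*$ and*

$$L(x_*)=3(1-r)T_*^3+\big(N\Delta+O(m^{-\eta/3})\big)T_*^2 .$$

*(b) If $j\ge2$, there is a standard Brownian motion $B$, constructed from the environment and auxiliary randomness, that is independent of $\mathcal F$ and has the following property. W.o.p. the process is alive at $x^*$, and*

$$\Big|\frac{L(x)}{amx^2\delta}-\frac\Delta\delta-u^{-j}-B(u)\Big|\le m^{-\eta/3}(1+\sqrt u),\qquad u=\frac{x_0}{x},$$

*for all $x\in[x_*,x^*]$ up to and including death.*

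The independence in (b) lets us multiply the probabilities of two rare events, one above $x_*$ and one below it.

### 2.3 Impact of the last nodes of degree three

Below $x_*$ we use the scale $t=x/x_1$. Consider a Markov chain $X_t$ on $\{0,1,2,\dots\}$, run as $t$ decreases and absorbed at $0$. From $k\ge1$ it jumps

$$\text{to }k+1\text{ at rate }3rt^3,\qquad\text{to }k-1\text{ at rate }3t^3,\qquad\text{to }k-2\text{ at rate }k-1. \tag{2.2}$$

Write $\mathbb E_{T,k}$ for expectation given $X_T=k$. Put $h(2l)=\prod_{i=2}^l\frac{2i-1}{2i-2}$ for $l\ge1$, and $h=0$ elsewhere. We show in Section 4.1 that the limit

$$w_T(k)=\lim_{t\downarrow0}t^{-1}\mathbb E_{T,k}[h(X_t)]$$

exists. Set $w_T(k)=0$ for $k\le0$, and $\bar w_T(\ell)=w_T(\lfloor\ell\rfloor)+w_T(\lfloor\ell\rfloor-1)$.

Let $q(\ell)$ be the success probability, given the environment, of the process (2.1) started at $x_*$ from the largest $Z$ with $L\le\ell$. In this definition we replace $U(s)$ by $U(s\wedge S(ax_+))$. Then $q$ is $\mathcal F$-measurable and nondecreasing.

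**Proposition 2.3.** *W.o.p. this replacement has no effect for any $\ell\le m^{4\eta}$. Uniformly in $0\le\ell\le m^{4\eta}$,*

$$\sqrt{2N/\pi}\;\mathbb E[q(\ell)]=\bar w_{T_*}(\ell)+O(m^{-\eta}).$$

**Proposition 2.4.** *(a) If $r<1$, then*

$$F_r(z):=\lim_{T\to\infty}\bar w_T\big(3(1-r)T^3+zT^2\big)$$

*exists locally uniformly in $z$, and is positive and continuous.*

*(b) If $r=1$, then as $T\to\infty$,*

$$T^{1/2}\int_0^\infty\bar w_T\big(\sqrt6\,T^{3/2}v\big)\,ve^{-v^2/2}\,dv\to C_0\in(0,\infty).$$

## 3 Erosion of the Tanner graph

In this section we prove Proposition 2.2.

### 3.1 Concentration of the environment

Put $R(y)=m\varepsilon y\lambda(y)$. The means of $J,W,S,V$ are

$$\bar J(x)=m\int_0^xf,\qquad \bar W=2\bar J-mxf,\qquad \bar S(y)=m\varepsilon\int_0^yv\lambda'(v)\,dv,\qquad \bar V=2\bar S-R .$$

On $[0,1]$, the derivatives $\bar J'(x)$ and $\bar S'(x)$ have order $mx$, while $\bar W'(x)$ and $\bar V'(x)$ are $O(mx^2)$. Expanding at zero gives

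$$\bar J(x),\ \bar S(ax)=\tfrac12amx^2\big(1+O(x+|\Delta|)\big), \tag{3.1}$$

$$\bar W(x)=bmx^3\big(1+O(x)\big),\qquad \bar V(ax)=bmx^3\big(r+O(x+|\Delta|)\big). \tag{3.2}$$

For $Y\in\{J,W,S,V\}$, write $\tilde Y=Y-\bar Y$. Then w.o.p.

$$\tilde Y(x')-\tilde Y(x)=\tilde O\Big(1+\sqrt{\bar Y(x')-\bar Y(x)}\Big)\qquad\text{for all }0\le x\le x'\le1. \tag{3.3}$$

Indeed, an increment is a sum of independent nonnegative integer variables. Given that it is nonzero, each is bounded or is dominated by one plus a Poisson variable of bounded mean. Bernstein's inequality gives (3.3) on a grid of mesh $m^{-2}$, and monotonicity fills the gaps. The same argument applies to the other counts of labels and marks used below. In particular, $x_{\rm top}=\varepsilon+\tilde O(m^{-1/2})$ w.o.p.

### 3.2 An almost conserved quantity

Fix an environment that satisfies these estimates. Define $y=y(x)$ and $\xi=\xi(x)$ by

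$$\bar S(y)=\bar J(x)+Z(x),\qquad \xi=\log\frac{\varepsilon\lambda(y)}{x},$$

and write $R=R(y)=mxye^\xi$. At $x_{\rm top}$, both $y-1$ and $\xi$ are $\tilde O(m^{-1/2})$.

We follow the process until it reaches $x_*$, dies, or has $|\xi|>x$. Up to and including that moment,

$$\Delta=O(x),\qquad y\asymp x,\qquad y=ax(1+O(x)),\qquad R\asymp mx^2,\qquad R=amx^2(1+O(x)).$$

By (2.1),

$$L=R-mxf(x)+Q,\qquad Q:=\tilde W(x)-\big(U(J+Z)-\bar V(y)\big).$$

By (3.3), $J+Z=\bar S(y)+\tilde O(\sqrt m\,x)$. Hence $J+Z$ lies between two values $S(y\pm\tilde O(m^{-1/2}))$, and $U(J+Z)$ lies between the corresponding values of $V$. Here arguments above one are replaced by one, which is harmless because $J+Z\le S(1)$. Using (3.3) again, together with $y-ax=O(x^2)$, we obtain

$$Q=\tilde W(x)-\tilde V(ax\wedge1)+\tilde O(1+\sqrt m\,x^2)=\tilde O\big(\sqrt{mx^3}\big). \tag{3.4}$$

Next, $mxf(x)/R=e^{-\xi}f(x)/y$, and

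$$\log\frac{\lambda(y)}{\lambda(f(x))}=\xi-\log(1-\Delta)-\log(1-g(x)).$$

The function $v\lambda'(v)/\lambda(v)$ is bounded, at least one, and equal to $1+O(v)$. The mean value theorem therefore gives

$$\frac LR=2\xi+\Delta+\kappa x^j+\frac QR+O\big(x(|\xi|+|\Delta|+x^j)\big). \tag{3.5}$$

Since $g(x)\asymp x^j$ on $(0,1]$, it also gives constants $c,C>0$ with

$$\frac LR\ge cx^j-C(|\xi|+|\Delta|)-\frac{|Q|}R . \tag{3.6}$$

We now compute the evolution of $\xi$. The derivative of $\log\lambda(y)$ with respect to $\bar S(y)$ is $1/R$. Between jumps of $Z$, the drift of $\xi$ is thus $1-mxf(x)/R$. Jumps occur at rate $L-1=O(R)$, and each changes $\xi$ by $-1/R+O(R^{-2})$. The total drift is $-Q/R+O(1/R)$. For $x\le x'$ this yields

$$\xi(x)=\xi(x')-\int_x^{x'}\frac QR\,\frac{dv}v+\mathcal M(x)-\mathcal M(x')+O\Big(\frac1{mx^2}\Big), \tag{3.7}$$

where $\mathcal M$ is a martingale with jumps $O(1/(mx^2))$ and variance rate $O(L/(mx^2)^2)$.

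A martingale with jumps at most $A$ and predictable variation at most $\sigma^2$ deviates by $s$ with probability at most $2\exp(-s^2/(2\sigma^2+2As))$ [15]. Consequently, if $L\le\Lambda$ on a block $[x,2x]$, then w.o.p. the oscillation of $\mathcal M$ on that block is

$$\tilde O\big((1+\sqrt\Lambda)/(mx^2)\big). \tag{3.8}$$

By (3.4) and (3.5), $L=O(mx^3)$. Summing (3.8) over dyadic blocks and using (3.4) in (3.7), we find that w.o.p.

$$\xi(x)=\tilde O\big((mx)^{-1/2}\big). \tag{3.9}$$

For $x\ge x_*$ this is $o(x)$, so w.o.p. the restriction $|\xi|\le x$ is never violated. By (3.6) and (1.2), the process is w.o.p. alive at $x^*$. If $j=1$, then $x_*\asymp x^*$, and the same argument shows that it is alive at $x_*$.

*Proof of Proposition 2.2(a).* Insert (3.4) and (3.9) in (3.5) at $x_*$. Since $amx_*^2=NT_*^2$ and $N\kappa x_1=3(1-r)$,

$$L(x_*)/T_*^2=N\Delta+3(1-r)T_*+\tilde O(T_*^{-1/2})+O(m^{-1/3}T_*^2).\qquad∎$$

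### 3.3 Brownian approximation

In the rest of this section $j\ge2$, so $r=1$.

**Lemma 3.1.** *There are a standard Brownian motion $\mathsf B$, independent of $\mathcal F$, and a random variable $Q_0$ such that w.o.p. $Q_0=\tilde O(\sqrt{mx_*^3})$ and*

$$\tilde W(x)-\tilde V(ax)=Q_0+\mathsf B(2bmx^3)+\tilde O\big(m^{-\eta}\sqrt{mx^3}\big),\qquad x_*\le x\le x^* .$$

*Proof.* Call an error *small* if it is w.o.p. $\tilde O(1+\sqrt m\,x^2)$, uniformly in $x$. Small errors are within the claimed bound. Fourth and later labels, and marks of degree at least four, contribute counts of mean $O(mx^4)$. Their centered contributions are small. It remains to treat third labels and marks of degree three.

Condition on $\mathcal F$, and let $x\ge x_+$. The third labels not yet seen are independent. Represent that of check node $c$ as the first point of a Poisson process with mean function

$$\Lambda_c(x)=-\log\mathbb P(n_c(x)<3\mid\mathcal F).$$

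If $c$ has $i\le2$ labels below $x_+$, then $\Lambda_c(x)=O(x^{3-i})$. In each class of identically distributed check nodes, the number of such nodes has mean $O(mx_+^i)$. W.o.p. it is within $\tilde O(\sqrt{mx_+^i})$ of that mean.

This has two consequences. First, the conditional mean of the number of third labels in $[x_+,x)$ differs from its unconditional mean by a small error. Second, $\sum_c\Lambda_c(x)^2=O(mx^4)$. The Poisson points that are not first points thus have mean number $O(mx^4)$, and their centered count is small.

The centered number of third labels in $[x_+,x)$ is therefore $\Pi(\Lambda(x))-\Lambda(x)$, up to a small error. Here $\Pi$ is a Poisson process of rate one given $\mathcal F$, and

$$\Lambda(x)=\sum_c\Lambda_c(x)=bm(x^3-x_+^3)+\tilde O(1+mx^4).$$

By the Komlós–Major–Tusnády theorem ([9]; see [5, Section 7.5]), there is a Brownian motion $\mathsf B_1$ with $\sup_{s\le m}|\Pi(s)-s-\mathsf B_1(s)|=\tilde O(1)$ w.o.p. By the Gaussian tail bound for its increments, replacing $\Lambda(x)$ by $bm(x^3-x_+^3)$ costs another small error.

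The same construction applies to the marks of degree three not yet seen, where a node that is not erased has mark $\infty$. Each mean function is now $O(x^3)$. By (3.2), we obtain a second Brownian motion $\mathsf B_2$, evaluated at the same time. The two are independent standard Brownian motions given $\mathcal F$, so they are also independent of $\mathcal F$.

Their difference is a Brownian motion at time $2bm(x^3-x_+^3)$. Precede it by an independent Brownian path of duration $2bmx_+^3$ to define $\mathsf B$. Choose $Q_0$ so that there is no error at $x_+$. On $[x_*,x_+]$, both sides vary by $\tilde O(m^{-\eta}\sqrt{mx_*^3})$. ∎

*Proof of Proposition 2.2(b).* By (3.5) and (3.9), on $[x_*,x^*]$ we have

$$\frac{L}{mx^3}=\tilde O\Big(\frac\delta x+x+(mx^3)^{-1/2}\Big)=\tilde O(m^{-3\eta/2}).$$

Here we used $\delta=O(m^{-2/5})$. Thus (3.8) improves to

$$\mathcal M(x)-\mathcal M(x^*)=\tilde O\big(m^{-3\eta/4}(mx)^{-1/2}\big).$$

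Insert (3.7), with $x'=x^*$, in (3.5), and replace $R$ by $amx^2$. This gives

$$\frac{L(x)}{amx^2}=\Delta+\kappa x^j+\frac{Q(x)}{amx^2}-2\int_x^{x^*}\frac{Q(v)}{amv^3}\,dv+\tilde O\big(\delta m^{-\eta/2}+m^{-3\eta/4}(mx)^{-1/2}\big). \tag{3.10}$$

The first error term covers $\xi(x^*)$, and also $x(|\Delta|+x^j)=O(\delta x^*m^{j\eta})$.

Define $B$ by

$$\delta B(x_0/x)=-\int_x^\infty\frac{d\mathsf B(2bmv^3)}{amv^2}=\frac{\mathsf B(2bmx^3)}{amx^2}-2\int_x^\infty\frac{\mathsf B(2bmv^3)}{amv^3}\,dv .$$

The stochastic integral has independent increments and variance $6b/(a^2mx)=\delta^2x_0/x$. Hence $B$ is a standard Brownian motion independent of $\mathcal F$.

Now apply (3.4) and Lemma 3.1 in (3.10). The constant $Q_0$ contributes only $Q_0/(am(x^*)^2)$. This term and the last integral over $[x^*,\infty)$ are w.o.p. $\tilde O((mx^*)^{-1/2})=\tilde O(\delta m^{-\eta/2})$. Since $(mx)^{-1/2}\asymp\delta\sqrt u$, the claim follows. ∎

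## 4 Final stage of decoding

### 4.1 The limiting chain

We have $h(k)\le k$ for $k\ge0$. We also have $(k-2)h(k)=(k-1)h(k-2)$ for $k\ge1$. The latter identity says that $t^{-1}h(X_t)$ would be a martingale if the chain made only double steps.

The single steps contribute a drift $O(t^2(1+X_t))$, and $\mathbb E_{T,k}X_t\le k+T^3$. Hence $w_T(k)$ exists, and

$$\big|w_T(k)-t^{-1}\mathbb E_{T,k}[h(X_t)]\big|\le Ct^2(1+k+T^3),\qquad 0<t\le T. \tag{4.1}$$

In particular, $w_1(k)\le C(1+k)$. The Markov property gives $w_T(k)=\mathbb E_{T,k}[w_t(X_t)]$. So $w=w_T$ satisfies the backward equation

$$T\partial_Tw(k)=3rT^3\big(w(k+1)-w(k)\big)+3T^3\big(w(k-1)-w(k)\big)+(k-1)\big(w(k-2)-w(k)\big) \tag{4.2}$$

for $k\ge1$. Considering the event of no single steps shows that $w_T(k)>0$ for even $k\ge2$.

Two copies of equal parity can be coupled, until the lower one dies, as follows. They share all steps of the lower copy, and the upper copy makes extra double steps at a rate equal to the gap. The order is preserved, so $w_T(k)\le w_T(k+2)$ and $\bar w_T$ is nondecreasing.

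*Proof of Proposition 2.4(a).* Write $F^T(z)=\bar w_T(3(1-r)T^3+zT^2)$, and let $z$ range over a bounded set. Start the chain from either of the two corresponding integers. By (2.2),

$$M_t=\frac{X_t-1}{t^2}-3(1-r)t,$$

stopped at death, is a martingale. Its variance rate is at most $C/t+4|M_t|/t^2$. The inequalities of Gronwall and Doob give

$$\mathbb E\sup_{t\le t'\le T}(M_{t'}-M_T)^2\le C/t,\qquad1\le t\le T. \tag{4.3}$$

Death before $t$ forces $M\le-3(1-r)t$, so it has probability $O(1/t)$. Moreover,

$$\mathbb E[w_t(X_t)^2]\le\mathbb E[w_1(X_1)^2]\le C. \tag{4.4}$$

Drive the two chains that define $F^T(z)$ by the same single steps. By (4.3), with probability $1-O(t^{-1/2})$ both are alive at $t$ and satisfy $|M_t-M_T|\le t^{-1/4}$. They then have opposite parities. Monotonicity, (4.4) and Cauchy–Schwarz give, for large $t$ and all $T\ge t$,

$$\big(1-O(t^{-1/2})\big)F^t(z-2t^{-1/4})\le F^T(z)\le F^t(z+2t^{-1/4})+O(t^{-1/4}). \tag{4.5}$$

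For $z<z'$, pair the starting points by parity and use the ordered coupling. The gap divided by $t^2$ is a martingale until the lower copy dies. The copies are therefore alive and different at $t$ with probability at most $t^2(z'-z+2T^{-2})$. By (4.4),

$$0\le F^T(z')-F^T(z)\le C\big(t^2(z'-z+2T^{-2})+1/t\big)^{1/2}.$$

Thus the functions $F^T$ are asymptotically equicontinuous on bounded sets. By (4.5), they converge locally uniformly to a continuous limit. The lower bound in (4.5), for one large $t$, shows that the limit is positive. ∎

*Proof of Proposition 2.4(b).* For $r=1$, the drift of $X$ is at most $2-2X$. Hence $\mathbb E_{T,k}X_1\le1+k/T^2$, and

$$w_T(k)\le C(1+k/T^2),\qquad T\ge1. \tag{4.6}$$

Put $\varphi(v)=ve^{-v^2/2}$ and $\varphi_T(k)=T^{-1}\varphi(v)$, where $v=k/(\sqrt6T^{3/2})$. Since $w_T(0)=\varphi_T(0)=0$, summation by parts in (4.2) gives

$$T\partial_T\sum_{k\ge1}w_T(k)\varphi_T(k)=\sum_{k\ge1}w_T(k)e_T(k),$$

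where

$$e_T(k)=T\partial_T\varphi_T(k)+3T^3\big(\varphi_T(k+1)-2\varphi_T(k)+\varphi_T(k-1)\big)+(k+1)\varphi_T(k+2)-(k-1)\varphi_T(k).$$

By Taylor expansion,

$$e_T(k)=T^{-1}\big(\tfrac12\varphi''+\tfrac12v\varphi'+\varphi\big)+O\big(T^{-5/2}e^{-v^2/4}\big).$$

The first term vanishes identically. By (4.6), the sum of the errors is $O(1/T)$. Hence $\sum_kw_T(k)\varphi_T(k)$ converges to a finite limit $C_1$, with error $O(1/T)$.

To see that $C_1>0$, fix a large $t$, and let $I$ be the set of even integers in $[t^{3/2},2t^{3/2}]$. The same calculation applies to $\pi_T(k)=\mathbb P_{T,k}(X_t\in I)\le1$, with constants independent of $t$. The sum $\sum_k\pi_T(k)\varphi_T(k)$ has order $t^{1/2}$ at $T=t$, and it changes by $O(1/t)$ afterwards. Its limit is therefore positive. Since $w_T\ge\pi_T\min_Iw_t$, we get $C_1>0$.

Finally, by (4.6), the expression in the proposition equals $(2/\sqrt6)\sum_kw_T(k)\varphi_T(k)+O(1/T)$. ∎

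### 4.2 Comparison with the decoder

We need one estimate for the pure death process in which $Z$ decreases at rate $2Z-1$ until it hits zero. At elapsed time $s$, both $e^sh(2Z)$ and $e^{3s}(Z-1)h(2Z)$ are martingales. Since $0\le h(2Z)-\mathbf 1_{\{Z\ge1\}}\le(Z-1)h(2Z)$, the process started from $l\ge1$ satisfies

$$h(2l)e^{-s}(1-le^{-2s})\le\mathbb P(Z\ge1\text{ at time }s)\le h(2l)e^{-s}. \tag{4.7}$$

*Proof of Proposition 2.3.* We discard the environments that violate (3.3) or have $\chi>m^{-1/2}\log m$. Their probability is smaller than any power of $m$.

By (3.1), the difference $S(ax_+)-J(x_*)$ is positive and of order $m^{1/3}$. Also, $W(x_+)$ and $V(ax_+)$ are $O(m^{3\eta})$. For $Z\ge0$ we have $L\ge Z-U(J)$, while $L\ge1$ implies $Z\ge-W/2$. A process started with $L\le m^{4\eta}$ therefore has $|Z|\le2m^{4\eta}$ while it lives. Thus $J+Z<S(ax_+)$, which proves the first claim.

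*Step 1: Poisson approximation.* Consider three sets of points:

1. the third labels below $x_+$;
2. the marks of degree three below $ax_+$, divided by $a$;
3. the second labels below $m^{-1/2}\log m$.

Different nodes contribute independently, each with probability $m^{-1+O(\eta)}$. The probability that some node contributes twice is at most $m^{-1/3+O(\eta)}$. The same bound holds for the presence of a fourth label below $x_+$, or of a mark of degree at least four below $ax_+$.

The three intensities are $3bmx^2$, $3rbmx^2$ and $amx$, up to relative errors $O(x_+)$. Coupling node by node, we can make the three sets agree with the restrictions of independent Poisson processes on $(0,\infty)$ with exactly these intensities. The coupling fails with probability at most $m^{-1/3+O(\eta)}$. On the scale $t=x/x_1$, the first two processes generate the single steps of (2.2).

Put $T_-=m^{-1/50}$ and $x_-=x_1T_-$. Surround each point $x$ of the first two sets by the interval with endpoints $(1\pm m^{-1/8})x$. Call the environment *good* if none of the above exceptions occurs, and these intervals are disjoint and avoid both $[0,x_-]$ and $x_*$. A first-moment bound shows that it is bad with probability

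$$O(T_-^3)+m^{-1/8+O(\eta)}=O(m^{-3/50}).$$

*Step 2: Good environments.* For $x\in[x_-,x_*]$ and $Z=O(m^{4\eta})$, the estimates (3.1) and (3.3) place $J(x)+Z$ between the two values $S(ax(1\pm m^{-1/7}))$. Outside the intervals around the second set, $U(J+Z)$ is therefore the number of points of that set below $x$.

In particular, $L(x_*)$ is whichever of $\lfloor\ell\rfloor$ and $\lfloor\ell\rfloor-1$ has the parity of the number of points of the first two sets below $x_*$. Couple $L$ with the chain $X$ started from this value.

The two agree outside the intervals, and have the same survival outcome at $x_-$, unless $Z$ jumps or $X$ makes a double step inside an interval. Indeed, without such a jump, each makes the same single step in each interval. The intervals have total logarithmic length at most $m^{-1/8+O(\eta)}$, and the rates are at most $m^{O(\eta)}$. So this coupling fails with probability at most $m^{-1/8+O(\eta)}$. The chain started from the other integer is odd or dead at $T_-$, and there $h=0$.

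Below $x_-$ we have $L=2Z$. We can thus apply (4.7), with $e^{-s}=\chi/x_-=\tilde O(m^{-1/6+1/50})$, whether or not the coupling has failed. This gives

$$q(\ell)=\frac\chi{x_-}\sum_{k=\lfloor\ell\rfloor-1}^{\lfloor\ell\rfloor}\mathbb E_{T_*,k}\big[h(X_{T_-})\mid\text{Poisson points}\big]+O(m^{-1/6-1/10}), \tag{4.8}$$

where terms with $k\le0$ are zero.

In the main term, regard $\chi$ as the first point of the third Poisson process. It is independent of the other two, and its mean is $\sqrt{\pi/(2am)}=x_1\sqrt{\pi/(2N)}$. By (4.1), the expectation of the main term is

$$\sqrt{\frac\pi{2N}}\Big(\bar w_{T_*}(\ell)+O\big(m^{-1/25+O(\eta)}\big)\Big).$$

Bad environments contribute at most $m^{-1/6+1/50-3/50+O(\eta)}$ to this expectation.

*Step 3: Bad environments.* It remains to bound their contribution to $\mathbb E[q(\ell)]$. Let $\nu$ be the smallest mark of degree at least three, or $\infty$ if there is none. Since $\mathbb P(\nu\le y)\le my^3$, the event $\nu<m^{-0.45}$ contributes at most $m^{-0.35}$.

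Otherwise, (3.1) and (3.3) show that $U(J+Z)=0$ for $x\le x_*\wedge\nu/(2a)$. In this range $L\ge2Z$, and success requires $Z\ge1$ at $\chi$. Comparison with (4.7) gives

$$q(\ell)\le m^{-1/2+O(\eta)}/(\nu\wedge x_1).$$

We have $\mathbb E[(\nu\wedge x_1)^{-2}]=O(m^{2/3})$. By Cauchy–Schwarz, these bad environments contribute at most $m^{-1/6-3/100+O(\eta)}$. For small $\eta$, all errors are $O(m^{-1/6-\eta})$. ∎

### 4.3 First passage over the moving boundary

The next lemma identifies the first-passage constant by optional stopping, a classical device [11].

**Lemma 4.1.** *The function $G_j$ is finite, positive and continuous. Let $u=u_m$ be at least a positive power of $m$, and let $\psi=\psi_m:\mathbb R\to[0,1]$ be nondecreasing. For fixed $z$,*

$$\mathbb E\Big[\psi\Big(\frac{\beta_z(u)}{\sqrt u}\Big);\tau_z>u\Big]=(1+o(1))\sqrt{\frac2{\pi u}}\,G_j(z)\int_0^\infty\psi(v)\,ve^{-v^2/2}\,dv+O(m^{-1}).$$

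*Proof.* As $s\downarrow0$, the probability $\mathbb P(\tau_z\le s)$ decays faster than any power, so $G_j$ is finite. By optional stopping,

$$G^{(s)}(z):=\mathbb E[\beta_z(s);\tau_z>s]=z+\mathbb E[(\tau_z\wedge s)^{-j}].$$

Hence $0\le G^{(s)}-G_j\le s^{-j}$.

For $s'>0$, the infimum of $\beta_0$ over $[s',s]$ is $B(s')$ plus an independent variable, so it has no atoms. Since $\beta_0(0+)=\infty$, the infimum over $(0,s]$ has no atoms either. It follows that $\mathbb P(\tau_z>s)$ and $G^{(s)}(z)$ are continuous in $z$, and so is $G_j$.

After time $s$, the process $\beta_z$ lies between two Brownian motions with the increments of $B$, started from $\beta_z(s)-s^{-j}$ and from $\beta_z(s)$. The lower one, stopped at zero, is a martingale. Therefore

$$G_j(z)\ge\mathbb E[(\beta_z(s)-s^{-j})_+;\tau_z>s]>0 .$$

This expectation is also at least $G_j(z)-s^{-j}$.

Consider Brownian motion started from $y>0$ at the fixed time $s$ and killed at zero. By the reflection principle, its position at time $u$, divided by $\sqrt u$, has density

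$$(1+o(1))\sqrt{2/(\pi u)}\;y\,ve^{-v^2/2},$$

uniformly for $0<y,v\le\log m$. Larger values of $y$ or $v$ occur with probability smaller than any power of $m$. Apply this to the two bounding motions, use that $\psi$ is nondecreasing, and then let $s\to\infty$. ∎

### 4.4 Proof of main result

*Proof of Theorem 1.2.* (i) Use the Markov property at $x_*$, Proposition 2.2(a), and the monotonicity of $q$. For every $\theta>0$, up to an error $O(m^{-1})$, the probability $\mathbb P(A_n=0)$ lies between the two values

$$\mathbb E\big[q\big(3(1-r)T_*^3+(z\pm\theta)T_*^2\big)\big].$$

Apply Propositions 2.3 and 2.4(a), and let $\theta\downarrow0$.

(ii) Put $u_*=x_0/x_*$, which grows as a positive power of $m$. By (1.2), $amx_*^2\delta\sqrt{u_*}=\sqrt6\,T_*^{3/2}$. Define

$$\psi(v)=\mathbb E\big[q(\sqrt6\,T_*^{3/2}v)\big],\qquad e(u)=m^{-\eta/3}(\sqrt u-1)_+ .$$

Fix $\theta>0$, and put $\beta^\pm=\beta_{z\pm\theta}\pm e$. By Proposition 2.2(b), w.o.p. the rescaled ripple lies between $\beta^-$ and $\beta^+$ on $[m^{-\eta},u_*]$, up to and including death. W.o.p. both bounds are positive on $(0,m^{-\eta}]$, and at most $\sqrt{u_*}\log m$ at $u_*$.

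Now use the Markov property at $x_*$, the monotonicity of $q$, and the independence of $B$ and $\mathcal F$. Up to $O(m^{-1})$, the probability $\mathbb P(A_n=0)$ lies between the two values

$$\mathbb E\big[\psi\big(\beta^\pm(u_*)/\sqrt{u_*}\big);\ \beta^\pm>0\text{ on }(0,u_*]\big]. \tag{4.9}$$

The perturbation satisfies $\int_0^{u_*}e'(u)^2\,du=O(m^{-2\eta/3}\log m)$. Its Cameron–Martin density is thus $1+o(1)$ w.o.p., under both the original and the shifted law. Removing $e$ from (4.9) costs a factor $1+o(1)$ and an error $O(m^{-1})$. Lemma 4.1 then applies.

By Propositions 2.3 and 2.4(b),

$$\int_0^\infty\psi(v)\,ve^{-v^2/2}\,dv\sim\sqrt{\frac\pi{2N}}\,C_0T_*^{-1/2}.$$

Since $u_*T_*=6/(N\delta)^2$, the two values in (4.9) are asymptotic to

$$\frac{C_0\,G_j(z\pm\theta)}{\sqrt{Nu_*T_*}}=\frac{C_0}{\sqrt6}\sqrt N\,\delta\,G_j(z\pm\theta).$$

Letting $\theta\downarrow0$ proves the first assertion, with $C_*=C_0/\sqrt6$.

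For the second, let $x_\dagger$ be the level at which the process dies. The same bounds on a fixed time interval give $\mathbb P(x_0/x_\dagger>s)\to\mathbb P(\tau_z>s)$ for every $s>0$. By Lemma 2.1 and Section 3.2, with probability tending to one,

$$A_n=J+Z-U(J+Z)=(1+o(1))\,amx_\dagger^2/2 .$$

This proves the limit law. ∎

## 5 Universality of the scaling function

For $j\ge2$, Theorem 1.2 shows that the scaling function depends only on $j$. For $j=1$ this is no longer so, as we now prove. We compute the Laplace transform of $F_r$ and compare its behavior at zero and at infinity.

*Proof of Theorem 1.3.* Let $0\le r<1$ and $c>0$. Put

$$\mathcal L(c)=\tfrac12c^{3/2}\int_{\mathbb R}F_r(z)e^{-cz/2}\,dz .$$

*Step 1: An identity.* Define

$$\zeta=\zeta_T=\frac T{\sqrt{T^2+c}},\qquad \Theta(T)=3c\sqrt{T^2+c}-(1+r)\big((T^2+c)^{3/2}-T^3\big),$$

$$p_T(k)=c^{3/2}T^{-2}w_T(k)\,\zeta^{k+1}e^{\Theta(T)} .$$

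We have $T\partial_T\log\zeta=1-\zeta^2$ and $\Theta'=-3T^2\big(r(\zeta^{-1}-1)+\zeta-1\big)$. Moreover,

$$\Theta(0)=(2-r)c^{3/2},\qquad \Theta(T)=\tfrac32(1-r)cT+O\Big(\frac{c^2}{T+\sqrt c}\Big). \tag{5.1}$$

Equation (4.2) becomes

$$T\partial_Tp(k)=\frac{3rT^3}\zeta\big(p(k+1)-p(k)\big)+3T^3\zeta\big(p(k-1)-p(k)\big)+\zeta^2\big((k-1)p(k-2)-(k+1)p(k)\big). \tag{5.2}$$

The terms decay geometrically in $k$, so we may sum them. This gives

$$\partial_T\sum_{k\ge1}p_T(k)=-3rT^2p_T(1)/\zeta\le0 .$$

For $T\le1$, (4.1) gives $w_T(k)=h(k)/T+O(T^2k)$. The sum therefore tends to $e^{\Theta(0)}$ as $T\downarrow0$.

To find its limit as $T\to\infty$, write $k=3(1-r)T^3+z_kT^2$ and $c_T=T^2\log(1+c/T^2)$. By (5.1),

$$\sum_kp_T(k)=(1+o(1))\,c^{3/2}\sum_kT^{-2}w_T(k)e^{-c_Tz_k/2}.$$

By Proposition 2.4(a), the measures with mass $T^{-2}w_T(k)$ at $z_k$ converge vaguely to $\frac12F_r(z)\,dz$. The sums stay bounded for every $c>0$. Their boundedness at $c/2$ and $2c$ gives uniform integrability at $c$. Hence the limit is $\mathcal L(c)$, and

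$$\mathcal L(c)=e^{(2-r)c^{3/2}}-3rc^{3/2}\int_0^\infty w_T(1)\,\zeta_Te^{\Theta(T)}\,dT. \tag{5.3}$$

For $r=0$ this proves the first assertion. From now on, let $r>0$.

*Step 2: Small $c$.* Since $\mathcal L\ge0$, (5.1) and (5.3) show that $w_T(1)$ is integrable against every exponential $e^{CT}$. As $T\downarrow0$, (4.2) gives $\partial_Tw_T(1)=3rT+O(T^4)$. Therefore

$$w_T(1)=\tfrac32rT^2+O(T^5).$$

Put $E(T)=\zeta_T-1+c/(2T^2)$. Then $0\le E(T)\le c^2/T^4$, and direct integration gives

$$\int_0^\infty T^2E(T)\,dT=\tfrac23c^{3/2}.$$

It follows that $\int_0^\infty w_T(1)E(T)\,dT=rc^{3/2}+O(c^2)$. By (5.1), the factor $e^{\Theta(T)}$ adds only a term linear in $c$ and an error $O(c^2)$. The integral in (5.3) is thus an affine function of $c$, plus $rc^{3/2}+O(c^2)$. For some constants $\alpha_1,\alpha_2$, we obtain

$$\mathcal L(c)=1+\alpha_1c^{3/2}+\alpha_2c^{5/2}+\tfrac12(4-4r-5r^2)c^3+O(c^{7/2}). \tag{5.4}$$

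*Step 3: Large $c$.* Fix $\omega\in(\sqrt r,1)$, and let $T_1=\omega\sqrt{c/(1-\omega^2)}$, so that $\zeta_{T_1}=\omega$. Equation (5.2) is the forward equation of a chain killed at zero. That chain steps down at rate $3rT^3/\zeta$, up at rate $3T^3\zeta$, and up by two at rate $(k+1)\zeta^2$.

For $T\ge T_1$, the ratio of the first two rates is at most $r/\omega^2$. Hence $\sum_kp_T(k)\big(1-(r/\omega^2)^k\big)$ is nondecreasing on $[T_1,\infty)$, and

$$\mathcal L(c)\ge(1-r/\omega^2)\,p_{T_1}(2).$$

To bound $w_T(2)$ from below, fix an integer $l\ge2$. Require $X$ to stay in $\{1,\dots,l\}$, to make no double step between $T$ and $1$, and to end at $X_1=2$. Avoiding double steps costs a factor at least $T^{-l}$.

The single steps form a walk with rates $r$ and $1$, run for a time $T^3-1$. When it is killed outside $\{1,\dots,l\}$, its principal decay rate is $1+r-2\sqrt r\cos(\pi/(l+1))$. Letting $l\to\infty$ gives

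$$w_T(2)\ge\exp\big(-((1-\sqrt r)^2+o(1))T^3\big),\qquad T\to\infty.$$

Combine these bounds, and let $\omega\downarrow\sqrt r$. We find

$$\liminf_{c\to\infty}\frac{\log\mathcal L(c)}{c^{3/2}}\ge\frac{3(1-r)-(1+r)+2r^2}{(1-r)^{3/2}}=2\sqrt{1-r}. \tag{5.5}$$

*Step 4: Conclusion.* Suppose that $F_r(z)=c_1F_0(c_2z+c_3)$. By the first assertion, $\mathcal L(c)=\exp(\sigma_0+\sigma_1c+\sigma c^{3/2})$ for some constants $\sigma_0,\sigma_1,\sigma$. Comparison with (5.4) gives $\sigma_0=\sigma_1=0$ and

$$\sigma^2=4(1-r)-5r^2 .$$

However, (5.5) gives $\sigma^2\ge4(1-r)$. This is a contradiction, since $r>0$. ∎

Our results concern the leading term for ensembles without expurgation. We have not proved the relative error $O(n^{-1/3})$ stated for cycle codes in [1], and we have no closed form for $C_*$. Ensembles with an additional critical point away from the origin are not covered by Condition 1.1.

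## References

1. A. Amraoui, A. Montanari, T. Richardson and R. Urbanke. Finite-length scaling for iteratively decoded LDPC ensembles. *IEEE Trans. Inform. Theory* 55 (2009). arXiv:cs/0406050.
2. V. E. Britikov. Asymptotic number of forests from unrooted trees. *Math. Notes* 43 (1988).
3. T. Budzinski, A. Contat and N. Curien. The critical Karp–Sipser core of random graphs. arXiv:2212.02463.
4. A. Dembo and A. Montanari. Finite size scaling for the core of large random hypergraphs. *Ann. Appl. Probab.* 18 (2008).
5. S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence.* Wiley, 1986.
6. C. Goldschmidt. Critical random hypergraphs: the emergence of a giant set of identifiable vertices. *Ann. Probab.* 33 (2005).
7. S. Janson, D. E. Knuth, T. Łuczak and B. Pittel. The birth of the giant component. *Random Structures Algorithms* 4 (1993).
8. S. Janson and M. J. Luczak. A simple solution to the $k$-core problem. *Random Structures Algorithms* 30 (2007).
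9. J. Komlós, P. Major and G. Tusnády. An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* 32 (1975).
10. M. Luby, M. Mitzenmacher, M. A. Shokrollahi and D. Spielman. Efficient erasure correcting codes. *IEEE Trans. Inform. Theory* 47 (2001).
11. A. A. Novikov. A martingale approach to first passage problems and a new condition for Wald's identity. In *Stochastic Differential Systems*, Springer, 1981.
12. M. A. Shokrollahi. New sequences of linear time erasure codes approaching the channel capacity. In *Proc. AAECC-13*, Springer, 1999.
13. F. Sloothaak and L. Federico. Failure behavior in a connected configuration model under a critical loading mechanism. arXiv:2307.07987.
14. K. Szczegot. Sharp approximation for density dependent Markov chains. arXiv:0908.2088.
15. S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. *Ann. Statist.* 23 (1995).
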